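# The Weighted HOM Problem Is Decidable over Every Computable Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weighted HOM problem asks whether the image of a regular tree series under a nondeleting, nonerasing tree homomorphism is again regular. Over fields, decidability was known for tetris-free homomorphisms, which exclude cancellation between differently shaped preimages. We remove this restriction by viewing homomorphic images as solutions of equations over a multioperator monoid and computing a normal form for these equations. The resulting algorithm decides regularity, equality and finiteness of support of homomorphic images over every computable field and over the integers. Over the max-plus semiring, we show that the problem is undecidable.

## 1 Introduction

In tree language theory, a homomorphism replaces each symbol by a fixed tree with variables. It may copy subtrees, as in

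$$h(a)=a,\qquad h(\gamma)=\gamma(x_1),\qquad h(\sigma)=\delta(x_1,x_1).$$

This $h$ maps the regular set of trees $\sigma(\gamma^n(a))$ to the set of trees $\delta(\gamma^n(a),\gamma^n(a))$, which is not regular. The *HOM problem* asks whether the image of a given regular tree language is regular. It was open for decades until Godoy and Giménez proved it decidable [GG13].

If trees carry weights, then the weight of an image tree is the sum of the weights of its preimages. Over a field these can cancel. For instance, add a symbol $\sigma'$ with $h(\sigma')=\delta(\gamma(x_1),\gamma(x_1))$. Give weight $1$ to each $\sigma(\gamma^n(a))$ and weight $-1$ to each $\sigma'(\gamma^n(a))$. Both families have non-regular images, but their sum is

$$\sum_{n\ge0}\delta(\gamma^n(a),\gamma^n(a))-\sum_{n\ge1}\delta(\gamma^n(a),\gamma^n(a))=\delta(a,a).$$

So unbounded copying does not by itself imply non-regularity. The *weighted HOM problem* is the following.

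**Given:**

1. a weighted tree automaton $\mathcal A$, and
2. a nondeleting, nonerasing tree homomorphism $h$.

**Decide:** whether the series $h(\mathcal A)\colon u\mapsto\sum_{t:\,h(t)=u}\mathcal A(t)$ is regular.

The two conditions on $h$ belong to the standard formulation, because they make the sums finite. Earlier work solves the following cases.

- The unweighted problem is decidable [GG13] and EXPTIME-complete [CGGR16].
- Maletti and Nász [MN24] represent weighted images by automata with equality constraints. Using these, Maletti, Nász and Paul [MNP24] decide the problem over $\mathbb N$ in polynomial time. No cancellation occurs there.
- Nász [Nás23] treats zero-sum-free semirings under additional unambiguity assumptions.
- The closest result is also due to Nász [Nás24]. It decides the problem over fields if $h$ is *tetris-free*. This means that trees with the same image have the same positions and carry, at each position, symbols with the same image. The example above is not tetris-free.

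To our knowledge, the unrestricted problem has remained open over every field, including $\mathbb Q$.

Our setting resembles the weighted parsing framework of Mörbitz and Vogler [MV19]. They separate derivations from the algebra in which derivations are evaluated. They also replace the multiplication of a semiring by the arbitrary operations of a *multioperator monoid* (M-monoid, [Kui99]). If these operations are distributive, then a sum over derivations can be obtained from equations with one term per rule.

Copying fits this framework. The operation $\sum_t c_t\,t\mapsto\sum_t c_t\,\delta(t,t)$ is linear, whereas the product of a series with itself is not. We take series as weights and the trees $h(\sigma)$ as operations. Then one finite system of equations describes all of $h(\mathcal A)$, and the task becomes to find the linear relations among the operations.

Our algorithm has two phases. The first replaces the system by a *normal* one, in which all cancellation is visible in the coefficients. The second computes the regular part of its solution by linear algebra. We prove the following results.

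- Irreducible operations are linearly independent on series that are independent modulo finite support (Theorem 4.3).
- Normality of a system has a finite witness (Theorem 4.5).
- The algorithm terminates and is correct (Theorems 6.1 and 6.3).
- Regularity, equality and finiteness of support of homomorphic images are decidable over every computable field and over $\mathbb Z$ (Corollaries 7.1 and 7.2).
- The weighted HOM problem is undecidable over the max-plus semiring (Proposition 7.3).

Two further ideas come from earlier work. Substituting constants for a variable that ranges over finitely many trees is the linearization step of [GG13, MNP24]. Choosing subtrees so as to avoid accidental equalities is a theme of [GG13]. Our independence proof also uses Naslund's theorem on partition rank [Nas20].

The theorems are proved in the main text, and most lemmas are proved in Appendix A.

## 2 Preliminaries

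### 2.1 Trees and series

**Trees.** We write $[k]=\{1,\dots,k\}$. Positions of a tree are strings of child indices, and the *depth* of a position is its length. Two positions are *comparable* if one is a prefix of the other. The subtree of $t$ at position $o$ is $t|_o$. A leaf has height $0$.

> *Throughout, $K$ is a field and $T$ is the set of trees over a finite ranked alphabet $\Delta$. In statements about algorithms, $K$ is computable: its elements can be enumerated, its operations are computable, and equality is decidable.*

**Series.** A *series* is a mapping $T\to K$. Its *support* is the set of trees with nonzero value. The series with finite support form a vector space $\mathrm{Fin}$. We identify a tree with its characteristic series.

For a space $V$ of series, $V^{\otimes k}$ is the space of functions $T^k\to K$ spanned by the products $(u_1,\dots,u_k)\mapsto g_1(u_1)\cdots g_k(u_k)$ with $g_i\in V$. We call its elements *tensors*.

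**Frames.** Let $b_1,\dots,b_d$ be series, with $d\ge1$. A *frame* is a set $\{u_1,\dots,u_d\}$ of trees such that the matrix $(b_j(u_i))_{i,j}$ is invertible. A set of trees is *$n$-rich* if it contains $n$ pairwise disjoint frames.

**Observation 2.1.** If $A$ is $n$-rich, then each nontrivial linear combination of the $b_j$ is nonzero on at least $n$ trees of $A$. If each nontrivial combination is nonzero on at least $dn$ trees of $A$, then $A$ is $n$-rich.

For the second claim, remove frames one at a time. While fewer than $n$ have been removed, no nontrivial combination vanishes on the remaining trees, so these contain another frame.

### 2.2 Weighted tree automata and homomorphisms

A *weighted tree automaton* $\mathcal A$ over a ranked alphabet $\Sigma$ consists of a finite set $Q$, a $k$-linear map $\mu_\sigma\colon(K^Q)^k\to K^Q$ for each symbol $\sigma$ of rank $k$, and a linear form $\nu$ on $K^Q$. We put

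$$\mu(\sigma(t_1,\dots,t_k))=\mu_\sigma(\mu(t_1),\dots,\mu(t_k)),\qquad \mathcal A(t)=\nu(\mu(t)).$$

Series of this form are *regular*. The regular series over $\Delta$ form a vector space $\mathrm{Reg}\supseteq\mathrm{Fin}$ [BR82, FV22].

A *homomorphism* $h$ assigns to each $\sigma\in\Sigma$ of rank $k$ a tree $h(\sigma)$ over $\Delta\cup\{x_1,\dots,x_k\}$. It extends to trees by substitution. It is *nondeleting* if each $x_i$ occurs in $h(\sigma)$, and *nonerasing* if $h(\sigma)$ is never a variable. All homomorphisms below have both properties.

### 2.3 Two combinatorial results

**Theorem 2.2** (product Ramsey theorem, see [GRS90]). From $k,c,L$ one can compute $n$ such that every colouring of $[n]^k$ with $c$ colours is constant on some $J_1\times\dots\times J_k$ with all $|J_i|=L$.

Let $U$ be a finite set and $m\ge2$. A function on $U^m$ has *partition rank at most $r$* if it is a sum of at most $r$ products $\alpha(u|_I)\,\beta(u|_{[m]\setminus I})$. Here $\emptyset\ne I\subsetneq[m]$, and $I$ may vary between the summands.

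**Theorem 2.3** ([Nas20]). Over any field, a function on $U^m$ that is nonzero exactly on the tuples $(u,\dots,u)$, $u\in U$, has partition rank $|U|$.

## 3 Pattern systems and homomorphic images

### 3.1 The M-monoid of patterns

A *pattern* of *arity* $k$ is a tree over $\Delta\cup\{x_1,\dots,x_k\}$ in which each $x_i$ occurs. We identify patterns that differ only by a renaming of variables, and fix one numbering for each. A pattern is

- *ground* if $k=0$,
- *proper* if it is not a variable, and
- *linear* if no variable occurs twice.

Substituting trees $u_i$ for the $x_i$ gives the *instance* $P[u_1,\dots,u_k]$, and the instance determines the $u_i$. For $\tau\colon T^k\to K$, define the series $P(\tau)$ by

$$P(\tau)(w)=\begin{cases}\tau(u_1,\dots,u_k)&\text{if }w=P[u_1,\dots,u_k],\\0&\text{if $w$ is not an instance of $P$.}\end{cases}$$

We write $P(g_1,\dots,g_k)$ for $P(g_1\otimes\dots\otimes g_k)$. This operation is linear in each argument, even if $P$ is not a linear pattern. Thus the series, with addition and these operations, form a distributive M-monoid.

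Suppose that $P$ arises from $P'$ by substituting for one variable a pattern $S$ whose variables are new. Then, up to the order of arguments,

$$P(\bar g,\bar g')=P'(S(\bar g),\bar g').\tag{1}$$

This includes the case that $S$ is ground.

### 3.2 Pattern systems

A *pattern system* has unknowns $b_1,\dots,b_d$ and one equation for each of them. Each right-hand side is a finite linear combination of terms $P(b_{j_1},\dots,b_{j_k})$ with $P$ proper.

The value of a right-hand side at a tree depends only on values at proper subtrees. Hence the system has exactly one solution, and its values are computable. We use the same letters for the unknowns and the solution.

**Lemma 3.1.**

1. From $\mathcal A$ and $h$ one can construct a pattern system and write $h(\mathcal A)$ as a linear combination of its solution series.
2. Every regular series is such a combination for a system whose patterns have the form $\delta(x_1,\dots,x_k)$.
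3. The solution series of a system with only linear patterns are effectively regular.

The proof is in Appendix A.1.

### 3.3 Comparison with weighted parsing

In the terminology of [MV19], the transitions of $\mathcal A$ are the rules of a grammar, and $T$ is a finitely decomposable language algebra in which $\sigma$ acts by substitution into $h(\sigma)$. The number $h(\mathcal A)(u)$ is the parse value of $u$. Their algorithm forms equations indexed by the factors of one input $u$. Lemma 3.1 moves the operations of the language algebra into the weight algebra, so that a single system covers all inputs.

## 4 Normal pattern systems

### 4.1 Definition of normal pattern systems

A position $o$ of a pattern $P$ is *live* if $P|_o$ contains a variable. It is *inner* if it is live and $P|_o$ is not a variable. The *level* $\ell(P)$ is the number of live positions.

A proper, non-ground pattern $P$ is *reducible* if it has a subtree $S\ne P$ at an inner position such that every occurrence in $P$ of a variable of $S$ lies within an occurrence of $S$. Otherwise it is *irreducible*.

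If $P$ is reducible, replace all occurrences of $S$ by one new variable. The result is a proper pattern $P'$ satisfying (1), and both $\ell(P')$ and $\ell(S)$ are smaller than $\ell(P)$. Substituting a tree for a variable also lowers the level.

Let $V$ be a space of series. A *$V$-expression* is a formal sum

$$p+\sum_{P\in\Pi}P(\tau_P),\tag{2}$$

where $p\in\mathrm{Fin}$, $\Pi$ is a finite set of irreducible patterns, and $\tau_P\in V^{\otimes k}$ for $P$ of arity $k$. Terms with zero tensor may be added or omitted. The expression has *bound* $D$ if all patterns in $\Pi$ and all trees in the support of $p$ have height at most $D$.

A pattern system is *reduced* if all its patterns are ground or irreducible. If $V$ is the span of its solution, then combining the equations gives a $V$-expression for each element of $V$. A reduced system is *normal* if $b_1,\dots,b_d$ are linearly independent modulo $\mathrm{Fin}$. We allow $d=0$.

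**Example 4.1.** The patterns $\delta(x_1,x_1)$, $\delta(x_1,\gamma(x_1))$ and $\delta(a,x_1)$ are irreducible. The pattern $\delta(\gamma(x_1),\gamma(x_1))$ is reducible. The system

$$b_1=a+\gamma(b_1),\qquad b_2=\delta(x_1,x_1)(b_1)$$

is normal. By (1), $\delta(\gamma(x_1),\gamma(x_1))(b_1)=\delta(x_1,x_1)(b_1-a)=b_2-\delta(a,a)$. This is the cancellation from the introduction.

Now add the equation $b_3=a+\delta(x_1,x_2)(b_3,b_1)-\delta(a,x_1)(b_1)$. The system is still reduced, but it is not normal, because its solution has $b_3=a$. So a recursive equation can have a solution with finite support.

### 4.2 Properties of normal pattern systems

The first lemma isolates one term of an expression. It uses trees in which the occurrences of a variable are filled independently of each other.

**Lemma 4.2.** From $\Delta,\Pi,d,D$ one can compute a number $n\ge1$ with the following property. Let $V$ have basis $b_1,\dots,b_d$, and let $F$ be the value of a $V$-expression (2) with bound $D$. Let $P\in\Pi$ have arity $k$ and $\tau_P\neq0$. Assume that each other $P'\in\Pi$ with $\tau_{P'}\ne0$ satisfies one of the following:

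- (a) $\ell(P')\le\ell(P)$;
- (b) $P'$ has arity $1$, and $k\ge2$.

Let $A_1,\dots,A_k$ be $n$-rich sets of trees of height greater than $D$. Then $F(w)\ne0$ for some tree $w$ obtained from $P$ by putting, for each $i$, some tree of $A_i$ at each occurrence of $x_i$.

The proof is in Appendices A.2 and A.3.

**Theorem 4.3.** Let $V$ be a finite-dimensional space of series with $V\cap\mathrm{Fin}=0$. Then every series is the value of at most one $V$-expression.

*Proof.* By subtraction, it suffices to consider an expression (2) with value $0$. Suppose that some tensor is nonzero, and choose $P$ of maximal level with $\tau_P\ne0$. Every nonzero element of $V$ has infinite support. By Observation 2.1, the set of trees of height greater than $D$ is therefore $n$-rich for every $n$. Lemma 4.2 yields a tree with nonzero value, which is a contradiction. Hence all tensors vanish, and so does $p$. ∎

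For patterns with one variable we need a sharper form of separation.

**Lemma 4.4.** Let $P\ne P'$ be irreducible patterns of arity $1$ and height at most $D$. If $u$ has height greater than $2D$, then $P[u]$ is not an instance of $P'$.

The proof is in Appendix A.4.

Normality is a statement about infinite supports. The next theorem shows that finitely many values certify it.

**Theorem 4.5.** Consider a reduced system with $d\ge1$ unknowns, set $\Pi$ of irreducible patterns, and patterns of height at most $D$. Let $n$ be as in Lemma 4.2. The system is normal if and only if the set of trees of height greater than $2D$ is $2dn$-rich.

*Proof.* Call a tree *tall* if its height exceeds $2D$. Only finitely many trees are not tall, so the "only if" part follows from Observation 2.1.

Conversely, assume richness. Then $b_1,\dots,b_d$ are linearly independent, and each nonzero element of their span $V$ has at least $2dn$ tall trees in its support.

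Suppose that some nonzero $g\in V$ has finite support. Choose $g$ so that the number $s$ of tall trees in its support is minimal. Subject to this, let the greatest height in its support be minimal. Then $s\ge2dn$, and *every* nonzero element of $V$ is nonzero on at least $s$ tall trees.

Write $g$ in the form (2) by combining the equations. Since $s>0$, some tensor is nonzero. We distinguish two cases.

(i) *All patterns with nonzero tensor have arity $1$.* Fix one such pattern $P$. By Lemma 4.4, $g(P[u])=\tau_P(u)$ for every tall $u$. Thus the nonzero series $\tau_P\in V$ has finite support, with at most $s$ tall trees. The greatest height in its support is attained by a tall tree $u$, and $P[u]$ is a higher tree in the support of $g$. This contradicts the choice of $g$.

(ii) *Some pattern with nonzero tensor has arity at least $2$.* Among these patterns choose $P$ of maximal level. Then each other pattern with nonzero tensor satisfies (a) or (b). Let $o_1$ and $o_2$ be positions of $x_1$ and $x_2$ in $P$, and let $X$ be the set of the $s$ tall trees in the support of $g$.

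Call $u$ *heavy* if $w|_{o_1}=u$ for at least two $w\in X$. There are at most $s/2$ heavy trees. So each nonzero element of $V$ is nonzero on at least $s/2\ge dn$ tall trees that are not heavy. Let $A_1$ be a union of $n$ disjoint frames of such trees.

At most $dn$ trees $w\in X$ have $w|_{o_1}\in A_1$. Let $A_2$ consist of all tall trees except the subtrees $w|_{o_2}$ of these $w$. Since $s-dn\ge dn$, the set $A_2$ is $n$-rich. For $i\ge3$, let $A_i$ consist of all tall trees.

Lemma 4.2 gives a tree $w$ with $g(w)\ne0$, $w|_{o_1}\in A_1$ and $w|_{o_2}\in A_2$. This tree is tall, so it lies in $X$. That contradicts the definition of $A_2$. ∎

Finally, normal systems suffice to describe all solutions.

**Lemma 4.6.** For every pattern system with solution $f_1,\dots,f_m$, there is a normal system whose solution spans a space $V$ with $f_1,\dots,f_m\in V+\mathrm{Fin}$.

The proof, in Appendix A.5, is not effective. The algorithm below finds such a system by search.

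## 5 HOM algorithm

### 5.1 Computing with normal systems

Let a normal system with span $V$ be given. Each element of $V+\mathrm{Fin}$ has unique *coordinates*: the coefficients of $b_1,\dots,b_d$, together with a series of finite support. Once one normal system is known, pattern operations can be evaluated in coordinates.

**Lemma 5.1.** Given a normal system with span $V$, a pattern $P$, and the coordinates of $g_1,\dots,g_k\in V+\mathrm{Fin}$, one can compute

- a normal system that extends the given one by further equations, and
- the coordinates of $P(g_1,\dots,g_k)$ with respect to the extended system.

The proof is in Appendix A.6.

### 5.2 The two phases

**Algorithm 5.2.**

**Input:** a pattern system $\mathcal S$ with unknowns $f_1,\dots,f_m$, and a linear combination $f$ of them.

**Phase 1 (normalization).** Enumerate all *candidates*. A candidate consists of a reduced system $\mathcal B$ with unknowns $b_1,\dots,b_d$, a finite family of finite sets of trees, and coordinates for $m$ series $e_1,\dots,e_m$. For each candidate, perform the following tests.

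1. If $d\ge1$, compute $D$ and $n$ for $\mathcal B$ as in Theorem 4.5. Check that the family consists of $2dn$ disjoint frames of trees of height greater than $2D$. Otherwise reject the candidate.
2. Substitute $e_1,\dots,e_m$ into the equations of $\mathcal S$. Evaluate all terms with Lemma 5.1, successively extending a copy of $\mathcal B$. Reject unless both sides of each equation have the same coordinates.

Stop at the first candidate that passes, and let $V$ be the span of the solution of $\mathcal B$. Using the $e_i$, write $f=g+p$ with $g\in V$ and $p\in\mathrm{Fin}$.

**Phase 2 (regular part).** For $v\in V$, let $\tau_P(v)$ be the tensors in its $V$-expression. Start with $U=V$. Replace $U$ by

$$\{v\in U\mid \tau_P(v)=0\text{ for nonlinear }P,\ \ \tau_P(v)\in U^{\otimes k}\text{ for linear }P\text{ of arity }k\}$$

until it no longer changes.

**Output:** the coordinates $g,p$, and the answer "regular" if and only if $g\in U$.

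## 6 Termination and correctness of the HOM algorithm

### 6.1 Termination

**Theorem 6.1.** Algorithm 5.2 terminates on every input.

*Proof.* Test 1 is a finite computation. If a candidate passes it, then $\mathcal B$ is normal by Theorem 4.5. Hence Lemma 5.1 applies, and Test 2 terminates and decides whether $e_1,\dots,e_m$ solve $\mathcal S$.

Some candidate passes both tests. It consists of the system from Lemma 4.6, frames supplied by Theorem 4.5, and the coordinates of $f_1,\dots,f_m$. So Phase 1 terminates.

The maps $v\mapsto\tau_P(v)$ are linear and are given by the equations of $\mathcal B$. Each step of Phase 2 therefore computes a subspace by linear algebra. The dimension can drop at most $d$ times. ∎

### 6.2 Correctness

**Lemma 6.2.** At the end of Phase 2, $U=V\cap\mathrm{Reg}$.

*Proof.* A basis of the final $U$ solves a pattern system with only linear patterns. Hence $U\subseteq\mathrm{Reg}$ by Lemma 3.1(3).

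Conversely, let $v\in V\cap\mathrm{Reg}$. By Lemma 3.1(2), $v$ is a linear combination of terms $\delta(r_1,\dots,r_k)$ with $\delta\in\Delta$ and regular $r_i$. Enlarge $V$ to a finite-dimensional space $W$ such that $W\cap\mathrm{Fin}=0$ and all these $r_i$ lie in $W+\mathrm{Fin}$. The $W$-component of each $r_i$ is regular, because $\mathrm{Fin}\subseteq\mathrm{Reg}$.

Expand the terms by multilinearity. In each resulting pattern, every child of the root is a ground tree or a variable, and the variables are distinct. Such a pattern is ground, or else linear and irreducible. We obtain a $W$-expression for $v$ with linear patterns and with tensors over $W\cap\mathrm{Reg}$.

By Theorem 4.3 for $W$, this expression equals the $V$-expression of $v$. So $\tau_P(v)=0$ for nonlinear $P$. For linear $P$ of arity $k$,

$$\tau_P(v)\in V^{\otimes k}\cap(W\cap\mathrm{Reg})^{\otimes k}=(V\cap\mathrm{Reg})^{\otimes k}.$$

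Thus every step of Phase 2 preserves the inclusion $V\cap\mathrm{Reg}\subseteq U$. ∎

**Theorem 6.3.** Algorithm 5.2 answers "regular" if and only if $f$ is regular, and in that case an automaton for $f$ can be constructed. Moreover, $f$ has finite support if and only if $g=0$, and $f=0$ if and only if $g=p=0$.

*Proof.* The accepted series $e_i$ solve $\mathcal S$. The solution is unique, so $e_i=f_i$ and $f=g+p$. The last two claims follow from $V\cap\mathrm{Fin}=0$.

Since $p$ is regular, $f$ is regular exactly if $g$ is. By Lemma 6.2 this holds exactly if $g\in U$. An automaton is then obtained by applying Lemma 3.1(3) to a basis of $U$ and adding $p$. ∎

## 7 Application scenarios

### 7.1 Fields and integers

**Corollary 7.1.** Over every computable field, the following are decidable for weighted tree automata $\mathcal A,\mathcal A'$ and nondeleting, nonerasing homomorphisms $h,h'$:

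1. whether $h(\mathcal A)$ is regular;
2. whether $h(\mathcal A)=h'(\mathcal A')$;
3. whether $h(\mathcal A)$ has finite support.

*Proof.* Combine Lemma 3.1(1) with Theorems 6.1 and 6.3. For the second item, take the disjoint union of the two systems and let $f$ be the difference of the two images. ∎

**Corollary 7.2.** The same three problems are decidable over $\mathbb Z$.

*Proof.* We use the standard argument that an integer-valued series $f$ that is regular over $\mathbb Q$ is regular over $\mathbb Z$. Take an automaton for $f$ over $\mathbb Q$ of minimal dimension $e$. By minimality, there are contexts $c_1,\dots,c_e$ such that, in a suitable basis, $\mu(t)=(f(c_1[t]),\dots,f(c_e[t]))$ for all $t$ (see [BA89]).

The vectors $\mu(t)$ therefore generate a subgroup of $\mathbb Z^e$. This subgroup is free and closed under all $\mu_\delta$, and $\nu$ is integer-valued on it. A basis of it gives an automaton over $\mathbb Z$. Now apply Corollary 7.1 over $\mathbb Q$. ∎

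### 7.2 The max-plus semiring

The result does not extend to all computable semifields.

**Proposition 7.3.** The weighted HOM problem is undecidable over $(\mathbb Z\cup\{-\infty\},\max,+)$.

*Proof.* It is undecidable whether a max-plus word automaton $\mathcal W$ with integer weights satisfies $\mathcal W(w)\ge0$ for all words $w$ [Kro94, ABK22].

Encode words as monadic trees. For words $w,u,v$, let $\mathcal A(\sigma(w,u,v))=\mathcal W(w)$ and $\mathcal A(\sigma'(w,u))=0$. Let $\mathcal A$ be $-\infty$ elsewhere. Let $h$ fix the letters and the leaf symbol, and put $h(\sigma)=\delta(x_1,x_2,x_3)$ and $h(\sigma')=\delta(x_1,x_2,x_2)$. The image $f$ satisfies

$$f(\delta(w,u,v))=\begin{cases}\max(\mathcal W(w),0)&\text{if }u=v,\\ \mathcal W(w)&\text{otherwise.}\end{cases}$$

If $\mathcal W\ge0$ everywhere, then $f$ is regular.

Now suppose that $\mathcal W(w)<0$ and that some automaton recognizes $f$. There are words $u\ne v$ such that optimal runs on $\delta(w,u,u)$ and $\delta(w,v,v)$ use the same root transition. Exchanging their third subtrees gives $f(\delta(w,u,v))+f(\delta(w,v,u))\ge0$. Both summands are negative, which is a contradiction. ∎

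### 7.3 Complexity

Phase 2 takes at most $d+1$ rounds of linear algebra. Phase 1 is an unbounded search, and we obtain no bound on its running time. In particular, our result does not replace the polynomial-time algorithm over $\mathbb N$ [MNP24]. The complexity over $\mathbb Q$ remains open.

## A Additional proofs

### A.1 Homomorphic images solve pattern systems

*Proof of Lemma 3.1.* For $q\in Q$, let $f_q(u)=\sum_{h(t)=u}\mu(t)_q$. Let $c^{\sigma}_{q;q_1\dots q_k}$ be the coefficients of $\mu_\sigma$ in the standard basis. Group the preimages of $u$ by their root symbol. Since $u$ is an instance of $h(\sigma)$ in at most one way, multilinearity gives

$$f_q=\sum_{\sigma}\sum_{q_1,\dots,q_k}c^{\sigma}_{q;q_1\dots q_k}\;h(\sigma)(f_{q_1},\dots,f_{q_k}).$$

Moreover, $h(\mathcal A)=\sum_q\nu_qf_q$, where the $\nu_q$ are the coefficients of $\nu$. This proves item 1, and taking $h$ to be the identity proves item 2.

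For item 3, introduce a new unknown for each non-root, non-variable position of each term. The patterns are linear, so (1) rewrites every term with a pattern $\delta(x_1,\dots,x_k)$. Reading the displayed formula backwards gives an automaton. ∎

### A.2 Diagonal functions are not sums of few split products

Let a finite set $O$ be partitioned into nonempty *classes* $O_1,\dots,O_k$, and let $U_1,\dots,U_k$ be finite sets. A *filling* is a family $u=(u_o\mid o\in O)$ with $u_o\in U_i$ for $o\in O_i$.

For $\tau\colon U_1\times\dots\times U_k\to K$, define a function $\operatorname{diag}\tau$ on fillings. Its value is $\tau(v_1,\dots,v_k)$ if $u_o=v_i$ for all $i$ and all $o\in O_i$. Its value is $0$ if $u$ is not constant on each class.

A set $I\subseteq O$ *splits* a class if it contains some but not all of its elements. A *split product* is a function $\alpha(u|_I)\,\beta(u|_{O\setminus I})$ such that $I$ splits some class.

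**Lemma A.1.** Let $r\in\mathbb N$ and $|U_i|=n_i$, where $n_i=1+r\prod_{j<i}n_j^{|O_j|}$. If $\tau$ has no zero, then $\operatorname{diag}\tau$ is not a sum of at most $r$ split products.

*Proof.* We use induction on $k$, for all fields at once. If $k=0$, the function is a nonzero constant and there are no split products.

Let $k\ge1$ and suppose that such a sum exists. By extending the field, we may assume that it is infinite. In each summand that splits $O_k$, fix the coordinates outside $O_k$ in all possible ways. This gives at most $n_k-1$ functions on $U_k^{O_k}$, each of partition rank at most $1$. Let $E$ be their span. If $|O_k|=1$, then $E=0$.

For $v\in U_1\times\dots\times U_{k-1}$, let $\varphi_v$ be the function on $U_k^{O_k}$ with value $\tau(v,z)$ at $(z,\dots,z)$ and value $0$ elsewhere. Then $\varphi_v\notin E$. For $|O_k|\ge2$ this follows from Theorem 2.3, and otherwise from $\varphi_v\ne0$. As the field is infinite, there is a linear form $\lambda$ that vanishes on $E$ and on none of the finitely many $\varphi_v$.

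Apply $\lambda$ to the coordinates in $O_k$. Then $\operatorname{diag}\tau$ becomes $\operatorname{diag}\tau'$, where $\tau'(v)=\lambda(\varphi_v)\ne0$. The summands that split $O_k$ vanish. Each other summand has all of $O_k$ in one factor, so it remains a product that splits an earlier class. This contradicts the induction hypothesis. ∎

### A.3 Separating one term of an expression

*Proof of Lemma 4.2.* It suffices to compute $n$ for each $P\in\Pi$ and take the maximum.

**Constants.** Let $O$ be the set of variable positions of $P$, and let $O_i$ be the set of positions of $x_i$. A tensor of arity $j$ over $V$ is a sum of at most $d^j$ products. Let $r$ be the sum of these numbers over all patterns in $\Pi$. Define $n_1,\dots,n_k$ as in Lemma A.1, and put $m=n_1+\dots+n_k$.

Write $u\rightsquigarrow u'$ if $u'=S[z]$, where

- $z$ is a subtree of $u$ at depth at most $2D$, and
- $S$ is a variable, or a subtree of a pattern in $\Pi$ in which exactly one variable occurs, possibly several times.

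In particular, $u\rightsquigarrow u$. We can compute a number $M$ such that each $u$ has at most $M$ successors under $\rightsquigarrow$. Put $L=Mm^2+1$, and take $n$ from Theorem 2.2 for $k$, $d^k$ colours and $L$.

**Choice of trees.** Fix $n$ disjoint frames in each $A_i$, and order the trees in each frame. Restriction to a product of $k$ frames is injective on $V^{\otimes k}$. So for each choice of one frame from each $A_i$, there are indices $(c_1,\dots,c_k)\in[d]^k$ such that $\tau_P$ is nonzero on the corresponding trees. Use one such index tuple as the colour of that choice. Theorem 2.2 gives sets $B_i\subseteq A_i$ of size $L$ such that $\tau_P$ has no zero on $B_1\times\dots\times B_k$.

For each $i$, draw $n_i$ trees from $B_i$, with all draws uniform and independent. For an ordered pair of different draws, the probability that they are related by $\rightsquigarrow$ is at most $M/L$. Since $Mm^2<L$, some outcome has no related pair. This gives sets $U_i\subseteq A_i$ of size $n_i$, whose elements we call *chosen*, such that:

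- (G1) $\tau_P$ has no zero on $U_1\times\dots\times U_k$.
- (G2) The $U_i$ are pairwise disjoint, and no two distinct chosen trees are related by $\rightsquigarrow$.

In particular, no chosen tree is a proper subtree, at depth at most $2D$, of a chosen tree.

For a filling $u$, let $w(u)$ be the tree obtained from $P$ by putting $u_o$ at each $o\in O$. Its height exceeds $D$, so $p(w(u))=0$. The term of $P$ contributes exactly $\operatorname{diag}\tau_P$.

**Contribution of another pattern.** Let $P'\ne P$ satisfy $\tau_{P'}\ne0$. We claim that each product in $\tau_{P'}$ contributes either zero or a split product, as a function of $u$. If no $w(u)$ is an instance of $P'$, the contribution is zero. So fix an instance $w=w(u)$ of $P'$. We use it to determine the shape of $P'$.

*Case 1: $P'$ has a variable $y$ at an inner position $\rho$ of $P$.* Put $S=P|_\rho$. Since $P'$ is proper, $\rho$ is not the root. Let $\rho'$ be any occurrence of $y$ in $P'$. Then $w|_{\rho'}=w|_\rho$, and this tree properly contains a chosen tree at depth at most $D$.

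The position $\rho'$ is not in a ground part of $P$, because ground parts have height at most $D$. It is not at or below a variable position of $P$ either. Otherwise a chosen tree would properly contain a chosen tree at depth at most $2D$. Hence $\rho'$ is an inner position of $P$. Put $S'=P|_{\rho'}$.

Consider a variable position of $S$. The chosen tree there is higher than every ground part of $S'$, so this position is comparable with a variable position of $S'$. By (G2), the two positions are equal. They hold the same chosen tree, and the $U_i$ are disjoint, so they carry the same variable. The same argument applies with $S$ and $S'$ exchanged. Together with $w|_\rho=w|_{\rho'}$, this gives $S=S'$.

Thus every occurrence of $y$ is at an occurrence of $S$ in $P$. Let $I$ be the set of $o\in O$ below occurrences of $y$. Since $P$ is irreducible, some variable of $S$ also occurs outside all occurrences of $S$. Hence $I$ splits its class.

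Now let the filling vary. The condition that all occurrences of $y$ receive the same subtree depends only on $u|_I$. So does the factor of the product that belongs to $y$. All other matching conditions and factors depend only on $u|_{O\setminus I}$. The contribution is therefore a split product.

*Case 2: $P'$ has no variable at an inner position of $P$.* Follow the path from the root to some $o\in O$ in $P'$. No subtree of $P'$ on this path is ground, since the corresponding subtree of $w$ has height greater than $D$. No variable is met before $o$. Hence every live position of $P$ is live in $P'$.

Suppose that (b) holds, and take $o\in O_1$ and $o'\in O_2$. Let $z$ be the tree substituted for the only variable of $P'$. Then $u_o=(P'|_o)[z]$ and $u_{o'}=(P'|_{o'})[z]$. Hence $u_o\rightsquigarrow u_{o'}$, contrary to (G2).

So (a) holds, and $P$ and $P'$ have the same live positions. They therefore have the same variable positions, and elsewhere both agree with $w$. They differ only in how $O$ is partitioned into variables.

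The $U_i$ are disjoint, so the positions of each variable of $P'$ lie within one class $O_i$. As $P'\ne P$, the set $I$ of positions of some variable of $P'$ is a proper subset of a class. The equality condition and the factor for this variable depend only on $u|_I$, and everything else depends only on $u|_{O\setminus I}$. The contribution is again a split product, which proves the claim.

**Conclusion.** If $F(w(u))=0$ for all fillings $u$, then $\operatorname{diag}\tau_P$ is a sum of at most $r$ split products. This contradicts (G1) and Lemma A.1. ∎

### A.4 Patterns with one variable

*Proof of Lemma 4.4.* Suppose that $P[u]=P'[u']$. Then $u'$ has height greater than $D$. From now on we use only that both $u$ and $u'$ have height greater than $D$. By symmetry, we may assume that $u'$ is at least as high as $u$.

Each variable position of either pattern is comparable with a variable position of the other, since ground parts have height at most $D$. In each comparable pair, the position from $P'$ is a prefix of the position from $P$. Otherwise $u'$ would be a proper subtree of $u$.

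Hence every variable position $\rho$ of $P'$ is live in $P$ and satisfies $(P|_\rho)[u]=u'$. Every variable position of $P$ lies at or below such a $\rho$.

For a subtree $S$ of $P$, the occurrences of $u$ in $S[u]$ are exactly the variable positions of $S$. Indeed, ground parts are lower than $u$, subtrees at inner positions are higher, and proper subtrees of $u$ are lower. So $S[u]$ determines $S$.

It follows that all the $P|_\rho$ are the same pattern $S$, and that $P$ arises from $P'$ by substituting $S$. As $P'$ is proper, $S\ne P$. Since $P$ is irreducible, $S$ is a variable. Thus $P=P'$, which is a contradiction. ∎

### A.5 Existence of normal systems

*Proof of Lemma 4.6.* Fix a linear complement $C$ of $\mathrm{Fin}$ in the space of all series, and let $\pi$ be the projection onto $C$ along $\mathrm{Fin}$.

**Claim.** Let $V\subseteq C$ be finite-dimensional, let $P$ be proper, and let $g_1,\dots,g_k\in V+\mathrm{Fin}$. There is a finite set $G$ of series such that $P(g_1,\dots,g_k)$ and all elements of $G$ have $V^+$-expressions, where $V^+=V+\operatorname{span}\pi(G)$.

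We use induction on $\ell(P)$. Enlarging the space preserves existing expressions, so several terms can be treated in turn. The ground case is immediate.

Expand the arguments by multilinearity. If an argument is a single tree, then substituting it gives a proper pattern of lower level, to which the induction hypothesis applies. We may thus assume that all $g_i$ lie in $V$.

If $P$ is irreducible, take $G=\emptyset$. Otherwise use (1). Apply the induction hypothesis to $S(\bar g)$, and add $S(\bar g)$ to $G$. This series now lies in the enlarged space plus $\mathrm{Fin}$. Apply the induction hypothesis once more, to $P'(S(\bar g),\bar g')$. This proves the claim.

Start with the span of $\pi(f_1),\dots,\pi(f_m)$, and apply the claim to all terms of the given system in turn. Let $V$ be the resulting space. Each $f_i$ and each added series has a $V$-expression. Their projections span $V$ and differ from them by elements of $\mathrm{Fin}$. Hence every element of $V$ has a $V$-expression.

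The expressions for a basis of $V$ form a reduced system, and that basis is its unique solution. The system is normal because $V\subseteq C$. ∎

### A.6 Extending a normal system

*Proof of Lemma 5.1.* We use induction on $\ell(P)$, for all normal systems at once. Ground patterns and variables are immediate. As in Appendix A.5, multilinearity and the induction hypothesis reduce the problem to arguments in $V$. If $P$ is reducible, use (1) and apply the induction hypothesis first to $S$ and then to $P'$.

Let $P$ be irreducible, and put $e=P(g_1,\dots,g_k)$. Write the equations of the system as

$$b_j=p_j+\sum_{R}R(\tau_{j,R}).$$

By Theorem 4.3, $e\in V+\mathrm{Fin}$ if and only if there are $c_1,\dots,c_d\in K$ with

$$\sum_jc_j\tau_{j,P}=g_1\otimes\dots\otimes g_k\qquad\text{and}\qquad\sum_jc_j\tau_{j,R}=0\quad\text{for all }R\ne P.$$

The $b_j$ are linearly independent, so this is an explicit finite system of linear equations. If it has a solution, then $e=\sum_jc_jb_j-\sum_jc_jp_j$, which gives the coordinates of $e$.

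Otherwise add the equation $b_{d+1}=P(g_1,\dots,g_k)$. The extended system is reduced, and it is normal because $e\notin V+\mathrm{Fin}$. In it, $e$ has the coordinates of $b_{d+1}$. ∎
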